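\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\MM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\ind}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title[Admissible cuts for regularity structures]{Admissible cuts and the multi-index Hopf algebras of regularity structures}
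\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the coproduct of the multi-index Hopf algebra of regularity structures as a sum over admissible cuts, which answers a question of Zhu, Gao and Manchon. One formula covers their Hopf algebra, those of Linares--Otto--Tempelmayr and of Jacques--Zambotti, and those of systems of semilinear equations in any dimension. Each structure constant is, up to symmetry factors, a product of two permanents. Its vanishing can be decided in polynomial time, whereas its evaluation is $\#\mathrm P$-hard, already for undecorated multi-indices. We also give a cancellation-free formula for the antipode, a formula by covering subforests for the extraction-contraction coproduct, and a necessary and sufficient condition for the two coproducts to cointeract.
\end{abstract}
\maketitle

\noindent{\bf Keywords:} Multi-indices, regularity structures, Hopf algebra, post-Lie algebra, admissible cut, permanent.

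\noindent{\bf MSC classification:} 16T30, 17A30, 60L30, 68Q17.

\section{Introduction}

P.~Linares, F.~Otto and M.~Tempelmayr \cite{LOT} built the structure group of a quasilinear singular equation from a Hopf algebra indexed by multi-indices instead of trees. This Hopf algebra is dual to the enveloping algebra of a post-Lie algebra of derivations \cite{BK,JZ}, and the construction extends to semilinear equations \cite{BL}. For ordinary differential equations, the post-Lie algebra reduces to a free Novikov algebra. In that case Z.~Zhu, X.~Gao and D.~Manchon \cite{ZGM} proved that the coproduct is a sum over admissible cuts, as it is for rooted forests \cite{CK}. They asked whether the regularity structure Hopf algebra of \cite{LOT} and \cite{JZ} has a description of the same kind.

Three features of that Hopf algebra are absent from the Novikov case. It has polynomial variables, it has shifts which do not commute with the other derivations, and its generators are truncated by homogeneity. We show that the answer is nevertheless positive. The coproduct reads
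\[
\Delta J_e(M)=\sum_{c\in\Adm(M)}P^c(M)\otimes J_e\big(R^c(M)\big),
\]
where every cut is counted once and the trunk $R^c(M)$ is a single monomial. A cut removes disjoint groups of variables from $M$. Each group either takes an edge away from a remaining variable, or leaves a polynomial variable in its place. The formula holds for any dimension, any number of unknowns and any set of nonlinearities, under a finiteness condition which is necessary for the coproduct to exist. The proof does not use trees.

Section~\ref{sec:hopf} introduces the algebras, and Section~\ref{sec:pair} the pairing. Admissible cuts are defined in Section~\ref{sec:cuts}. The main result is Theorem~\ref{thm:main}, in Paragraph~\ref{par:main}. We then write each structure constant as a product of two permanents (Theorem~\ref{thm:per}). Theorem~\ref{thm:hard} shows that these cannot be replaced by any formula computable in polynomial time unless $\mathrm{FP}=\#\mathrm P$, even in the setting of \cite{ZGM}. The antipode is computed in Theorem~\ref{thm:antipode}. Section~\ref{sec:ec} treats extraction-contraction and cointeraction (Theorem~\ref{thm:ec} and Corollary~\ref{cor:ext}).

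Apart from \cite{ZGM}, the closest works are \cite{JZ} and \cite{BH}. They give algebraic formulae for coproducts on the multi-indices of regularity structures, by dualising the corresponding products, but no description by cuts. The cut formula of \cite{ZGM} has since been carried over to aromatic multi-indices \cite{ZB} and to noncommutative ones \cite{YGM}. It was refined in \cite{ZLG}, where the trunks are expanded by means of transport arrays. These three papers involve neither polynomial variables nor shifts. The same is true of \cite{F}, which studies the double bialgebra and the antipode.

Several ideas used below are borrowed. The symmetry factor is that of \cite{ZGM}. The description of recentering as a substitution, and the composition rule behind the proof of Theorem~\ref{thm:main}, come from \cite{LOT}. Renormalisation maps were described as substitutions, for rough paths, in \cite{LOT,L}. The recursion for the antipode and the extended decorations are modelled on those of \cite{BHZ} for decorated trees.

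\section{Multi-indices with polynomial variables}\label{sec:hopf}

\subsection{Variables and derivations}
Let $\KK$ be a field of characteristic zero and $\NN=\{0,1,2,\dots\}$. We fix a dimension $d\ge0$, positive real numbers $\mathfrak s_1,\dots,\mathfrak s_d$, and a finite nonempty set $I$ of unknowns. The set of \emph{labels} is $E=I\times\NN^d$, where $e=(i,n)$ stands for the $n$-th derivative of the $i$-th unknown. We put
\[
i(e)=i,\qquad |e|=\sum_j\mathfrak s_jn_j,\qquad e+m=(i,n+m)\quad(m\in\NN^d).
\]
The standard basis of $\NN^d$ is $\epsilon_1,\dots,\epsilon_d$. Finite multisets of labels are written additively, $[e]$ being the multiset reduced to $e$. We use the usual notations $\nu!=\prod_e\nu(e)!$ and $g^\nu=\prod_eg_e^{\nu(e)}$.

Let $A$ be a set of decorations, one for each nonlinearity. For $a\in A$, let $\Lambda_a$ be a nonempty set of multisets which is stable under taking sub-multisets and involves finitely many labels in all. It lists the partial derivatives of the nonlinearity which may be nonzero. We work in the polynomial algebra
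\[
\cA=\KK\big[\,x^a_\nu,\ y_e\ :\ a\in A,\ \nu\in\Lambda_a,\ e\in E\,\big],
\]
with the convention $x_\nu^a=0$ for $\nu\notin\Lambda_a$. The $y_e$ are the polynomial variables. Define derivations of $\cA$ by
\begin{equation}\label{eq:der}
D_ex^a_\nu=x^a_{\nu+[e]},\qquad D_ey_{e'}=\ind_{e=e'},\qquad \partial_j=\sum_{e\in E}y_{e+\epsilon_j}D_e\quad(1\le j\le d).
\end{equation}
The $D_e$ commute with each other, and so do the $\partial_j$. Moreover $[D_e,\partial_j]=D_{e-\epsilon_j}$, which is read as zero if $e-\epsilon_j\notin E$. These derivations therefore span a Lie algebra $\mathfrak d$.

\subsection{Reminder on post-Lie algebras of derivations}
We use the following facts from \cite{ELM} and \cite[Sections 2 and 3]{JZ}. The space $\cA\otimes\mathfrak d$ is a post-Lie algebra for
\[
(P\otimes D)\rhd(Q\otimes D')=P\,D(Q)\otimes D',\qquad [P\otimes D,Q\otimes D']=PQ\otimes[D,D'].
\]
Let $L$ be a post-Lie subalgebra, and let $\cU$ be the enveloping algebra of $(L,[\cdot,\cdot])$ with its deshuffle coproduct. The Grossman--Larson product $\star$ is a second product on $\cU$. It makes $\cU$ a Hopf algebra, functorial in $L$, and isomorphic to the enveloping algebra of $L$ for the bracket $\ell\rhd\ell'-\ell'\rhd\ell+[\ell,\ell']$. Finally, the formula
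\begin{equation}\label{eq:rho}
\rho\big((P_1\otimes D^{(1)})\cdots(P_r\otimes D^{(r)})\big)Q=P_1\cdots P_r\;D^{(1)}\cdots D^{(r)}Q
\end{equation}
defines a representation of $(\cU,\star)$ on $\cA$.

\subsection{Closed families of monomials}\label{par:ex}
\begin{defn}
A family $\cP=(\cP_e)_{e\in E}$ of sets of nonconstant monomials is \emph{closed} if:
\begin{itemize}
\item[(P1)] $\cP_{e+\epsilon_j}\subseteq\cP_e$, and $\Span\cP_e$ is stable under the $\partial_j$ and under the $MD_{e'}$ with $M\in\cP_{e'}$;
\item[(P2)] each monomial belongs to $\cP_e$ for finitely many $e$ only;
\item[(P3)] $y_{e'}\in\cP_e$ implies $|e'|>|e|$.
\end{itemize}
\end{defn}
Condition (P1) says exactly that
\[
L=\Span\{1\otimes\partial_j\}\oplus\Span\{M\otimes D_e:\ e\in E,\ M\in\cP_e\}
\]
is a post-Lie subalgebra. From now on $L$ and $\cU$ refer to a closed family, and we write $\partial_j$ for $1\otimes\partial_j$.

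To give examples, attach to each $a\in A$ an unknown $i(a)\in I$ and a real number $\alpha_a$. Let $(\omega_i)$ be the standard basis of $\mathbb Z^I$. The \emph{weight} and the \emph{homogeneity} are the additive functions of monomials given by
\[
\wt x^a_\nu=\sum_e\nu(e)\omega_{i(e)}-\omega_{i(a)},\quad \wt y_e=-\omega_{i(e)},\qquad
|x^a_\nu|=\alpha_a-\sum_e\nu(e)|e|,\quad |y_e|=|e|.
\]
The derivation $D_e$ adds $\omega_{i(e)}$ to the weight and subtracts $|e|$ from the homogeneity. The derivation $\partial_j$ preserves the weight and adds $\mathfrak s_j$ to the homogeneity. These rules show that the four families below are closed. In the first three $I$ is a singleton, so that $E=\NN^d$, and we write $x_k^a$ for $x^a_{k[0]}$.

\smallskip
\noindent(a) \emph{Ordinary differential equations.} Take $d=0$ and all the variables $x_k^a$, $k\ge0$. Let $\cP_0$ consist of the monomials of weight $-1$ in the $x$-variables. Then $L$ is the free Novikov algebra of \cite{ZGM}, where our $x^a_k$ is called $x^a_{k-1}$.

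\smallskip
\noindent(b) \emph{The algebra of Linares, Otto and Tempelmayr.} Take two decorations. The first gives variables $x_k$, $k\ge0$, of homogeneity $0$. The second has $\Lambda_a=\{0\}$ and gives one variable $\xi$, of homogeneity $\alpha>0$. For a multi-index $\gamma$ on $\NN\sqcup(\NN^d\setminus\{0\})$, put
\[
[\gamma]=\sum_kk\gamma(k)-\sum_{n\ne0}\gamma(n),\qquad M_\gamma=\xi^{1+[\gamma]}\prod_kx_k^{\gamma(k)}\prod_{n\neq0}y_n^{\gamma(n)}.
\]
Let $\cP_n=\{M_\gamma:[\gamma]\ge0,\ |M_\gamma|>|n|\}$. Here one also uses that $D_n$ raises $[\gamma]$ by one and that $\partial_j$ preserves it. Set $\xi=1$, $x_k=k!\,\mathsf z_k$ and $y_n=n!\,\mathsf z_n$. Then $n!D_n$ becomes the tilt $D^{(n)}$ of \cite{LOT}, $\partial_j$ becomes the shift, and $L$ is mapped isomorphically onto the algebra $\mathsf L$ of \cite{LOT,BK}. The variable $\xi$ records the occurrences of the additive noise. They are implicit in \cite{LOT}, but they must take part in the cuts.

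\smallskip
\noindent(c) \emph{The algebra of Jacques and Zambotti.} Take variables $x_k$, $k\ge0$, of homogeneity $\alpha>0$. Let $\cP_n$ consist of all monomials $M$ without $y_0$ such that $|M|>|n|$. The same rescaling gives the post-Lie algebra of \cite[Section 5]{JZ}.

\smallskip
\noindent(d) \emph{Semilinear systems} (compare \cite{BL}). The data are arbitrary. Say that a monomial has \emph{type} $i$ if it contains an $x$-variable and has weight $-\omega_i$. Let $\cP_e$ consist of the monomials $M$ of type $i(e)$ such that $|M|>|e|$.

\section{Pairing and recentering}\label{sec:pair}

\subsection{The pairing}
The symmetry factor $\sigma(M)$ of a monomial is the product of the factorials of its exponents, and we set $\la M,N\ra=\sigma(M)\ind_{M=N}$. Multiplication by a variable $z$ is then the transpose of $\partial/\partial z$.

We always write a monomial as $M=\prod_{v\in V}z_v$, where $V$ is a finite set of \emph{vertices} and the $z_v$ are variables. Equal variables are thus distinguished from each other. We speak of $x$-vertices and $y$-vertices, and we put $M_B=\prod_{v\in B}z_v$ for $B\subseteq V$. Since $\la M,P\ra$ is the constant term of $\big(\prod_v\partial/\partial z_v\big)P$, Leibniz' rule gives
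\begin{equation}\label{eq:leibniz}
\la M,P_1\cdots P_k\ra=\sum_{V=V_1\sqcup\dots\sqcup V_k}\la M_{V_1},P_1\ra\cdots\la M_{V_k},P_k\ra .
\end{equation}
For a set $T$ of indeterminates, $\cA[[T]]$ denotes the algebra of all formal sums of monomials in $T$ with coefficients in $\cA$. The pairing is applied coefficientwise.

\begin{lem}\label{lem:part}
Let $\Theta:\cA\to\cA[[T]]$ be an algebra morphism such that $\la1,\Theta z\ra=0$ for every variable $z$. For any monomials $M$ and $N$,
\[
\frac{\la M,\Theta N\ra}{\sigma(N)}=\sum_{\pi,\,(\zeta_B)}\ \prod_{B\in\pi}\la M_B,\Theta\zeta_B\ra,
\]
where $\pi$ runs over the set partitions of $V$, and $(\zeta_B)_{B\in\pi}$ over the families of variables with product $N$.
\end{lem}
\begin{proof}
Write $N=\zeta_1\cdots\zeta_k$ and apply \eqref{eq:leibniz} to $P_i=\Theta\zeta_i$. Only decompositions into nonempty sets contribute. Forgetting the order of the sets produces each pair $(\pi,(\zeta_B))$ exactly $\sigma(N)$ times.
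\end{proof}

We now turn to $\cU$. The elements $M\otimes D_e$ commute in $\cU$, so the Poincar\'e--Birkhoff--Witt theorem gives a basis
\begin{equation}\label{eq:pbw}
\partial^m(M_1\otimes D_{e_1})\cdots(M_r\otimes D_{e_r}),
\end{equation}
indexed by $m\in\NN^d$ and by multisets of pairs $(M_i,e_i)$ with $M_i\in\cP_{e_i}$. The algebra $\cU^*$, dual to the deshuffle coproduct, is therefore the algebra of formal series in indeterminates $X_1,\dots,X_d$ and $Z_e(M)$, $M\in\cP_e$. For $\MM=Z_{e_1}(M_1)\cdots Z_{e_r}(M_r)$, let $\sigma(\MM)$ be $\sigma(M_1)\cdots\sigma(M_r)$ times the product of the factorials of the exponents of $\MM$. We normalise the indeterminates so that $X^m\MM$ takes the value $m!\,\sigma(\MM)$ on \eqref{eq:pbw} and vanishes on the other basis elements.

\begin{defn}
Let $\cH\subseteq\cU^*$ be the algebra of polynomials in the $X_j$ and the $Z_e(M)$. The \emph{coproduct} of $h\in\cH$ is the element $\Delta h\in\cH\otimes\cH$, unique if it exists, such that $(\Delta h)(u\otimes u')=h(u\star u')$ for all $u,u'\in\cU$.
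\end{defn}
In Example (a) this is the Hopf algebra $\cH^A_{\mathrm{LOT}}$ of \cite{ZGM}, with the same pairing. In Examples (b) and (c), the elements \eqref{eq:pbw} are scalar multiples of the basis elements used in \cite{LOT} and \cite{JZ}. We thus obtain the Hopf algebras of these two papers, with rescaled generators.

Put $Z_e(M)=0$ for $M\notin\cP_e$, and
\[
X_e(M)=\begin{cases}X^m/m!&\text{if }M=y_{e+m}\text{ for some }m\in\NN^d,\\ 0&\text{otherwise,}\end{cases}
\qquad J_e(M)=Z_e(M)+X_e(M).
\]
These maps are extended linearly to $\cA$. Note that $J_e(y_e)=1$ by (P3).

\subsection{The recentering map}
Consider the series
\[
p_e=\sum_{m\ne0}\frac{X^m}{m!}\,y_{e+m},\qquad f_e=\sum_{M\in\cP_e}\frac{Z_e(M)}{\sigma(M)}\,M,\qquad q_e=p_e+f_e .
\]

\begin{lem}\label{lem:taylor}
Suppose that $T$ contains $X_1,\dots,X_d$, and let $g_e\in\cA[[T]]$, $e\in E$, vanish at $T=0$. The map
\[
\Gamma_g:P\longmapsto\sum_\mu\frac{g^\mu}{\mu!}\sum_m\frac{X^m}{m!}\,\partial^mD^\mu P
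\]
is an algebra morphism from $\cA$ to $\cA[[T]]$, and
\begin{equation}\label{eq:subst}
\Gamma_gy_e=y_e+p_e+g_e,\qquad \Gamma_gx^a_\nu=\sum_\mu\frac{(p+g)^\mu}{\mu!}\,x^a_{\nu+\mu}.
\end{equation}
\end{lem}
\begin{proof}
For a given $P$, only finitely many labels occur in the multisets $\mu$ with $D^\mu P\neq0$, so the sum converges. Multiplicativity is Leibniz' rule, and the value on $y_e$ is immediate.

Put $G_\nu=\sum_\mu p^\mu x^a_{\nu+\mu}/\mu!$. We have $\partial_jp_e=p_{e+\epsilon_j}$ and $\partial p_e/\partial X_j=y_{e+\epsilon_j}+p_{e+\epsilon_j}$. Together with \eqref{eq:der}, this gives
\[
\frac{\partial G_\nu}{\partial X_j}=\sum_e(y_{e+\epsilon_j}+p_{e+\epsilon_j})\,G_{\nu+[e]}=\partial_jG_\nu .
\]
Since $G_\nu=x_\nu^a$ at $X=0$, it follows that $G_\nu=\sum_mX^m\partial^mx^a_\nu/m!$. Hence $\Gamma_gx^a_\nu=\sum_\mu g^\mu G_{\nu+\mu}/\mu!$, and the binomial formula concludes.
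\end{proof}

We write $\Gamma=\Gamma_f$. For $P,Q\in\cA$, the series $\la P,\Gamma Q\ra$ is an element of $\cU^*$.

\begin{prop}\label{prop:matrix}
For $P,Q\in\cA$ and $u\in\cU$ we have $\la P,\Gamma Q\ra(u)=\la P,\rho(u)Q\ra$. In particular,
\begin{equation}\label{eq:J}
J_e(M)=\la M,\Gamma y_e\ra,\qquad J_e(M)(u)=\la M,\rho(u)y_e\ra .
\end{equation}
\end{prop}
\begin{proof}
By the multinomial formula, the coefficient of $X^m\MM$ in $\Gamma Q$ is
\begin{equation}\label{eq:coef}
\frac1{m!\,\sigma(\MM)}\,M_1\cdots M_r\,\partial^mD_{e_1}\cdots D_{e_r}Q .
\end{equation}
Comparison with \eqref{eq:rho} proves the first claim on the basis \eqref{eq:pbw}. The second follows from $\Gamma y_e=y_e+q_e$.
\end{proof}

\section{Branches, anchors and cuts}\label{sec:cuts}

If $z_v=x^a_\nu$, we think of $\nu$ as the multiset of labels of the edges above $v$.

\begin{defn}\label{def:anchor}
Let $N$ be a monomial and $(e_k)$ a finite indexed family of labels. An \emph{anchoring} of this family on $N$ declares each index $k$ to be either \emph{anchored} at some $x$-vertex of $N$, or \emph{loose}. If $z_v=x^a_\nu$, the multiset $\mu_v$ of the labels anchored at $v$ must be contained in $\nu$. The \emph{result} of the anchoring is the monomial obtained from $N$ by replacing each such $z_v$ with $x^a_{\nu-\mu_v}$, and by adding a factor $y_{e_k}$ for each loose index $k$.
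\end{defn}

\begin{defn}
A \emph{branch} of $M=\prod_{v\in V}z_v$ is a pair $(B,e)$, with $B\subseteq V$ and $e\in E$, such that
\[
M_B\in\cP_e\qquad\text{or}\qquad M_B=y_{e+m}\ \text{ for some }m\ne0 .
\]
An \emph{admissible cut} $c$ of $M$ is a set of branches with pairwise disjoint vertex sets, together with an anchoring of their labels on the monomial formed by the remaining vertices. The \emph{trunk} $R^c(M)$ is the result of this anchoring. The \emph{pruning} is
\[
P^c(M)=\prod_{(B,e)\in c}J_e(M_B)\in\cH .
\]
\end{defn}
The set $\Adm(M)$ of admissible cuts is finite by (P2). It contains the empty cut, and one \emph{total} cut for each branch of the form $(V,e)$. Such a branch is necessarily loose, and the trunk is then $y_e$.

The following picture is not used in the proofs. Think of $M$ as the list of vertices of a tree with polynomial leaves, as in \cite{BCCH}. When a subtree is cut off, its edge may disappear with it, which gives an anchored branch. The edge may also stay and carry a higher term of the Taylor expansion of the subtree, which gives a loose branch.

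\begin{prop}\label{prop:cuts}
For any monomials $M$ and $N$,
\[
\frac{\la M,\Gamma N\ra}{\sigma(N)}=\sum_{c\in\Adm(M),\ R^c(M)=N}P^c(M).
\]
\end{prop}
\begin{proof}
By (P3), $\la M_B,q_e\ra$ equals $J_e(M_B)$ if $(B,e)$ is a branch, and vanishes otherwise. In particular $\la1,q_e\ra=0$. By \eqref{eq:subst}, Lemma~\ref{lem:part} therefore applies to $\Gamma$. We compute the factor attached to a block $C$ of the partition $\pi$.

If $\zeta_C=y_e$, the factor is $\ind_{M_C=y_e}+\la M_C,q_e\ra$. The first term corresponds to a $y$-vertex left untouched, and the second to a loose branch $(C,e)$.

If $\zeta_C=x_\nu^a$, then by \eqref{eq:subst} and \eqref{eq:leibniz} the factor is
\[
\sum_\mu\ \sum_{v\in C,\ z_v=x^a_{\nu+\mu}}\frac{\la M_{C\setminus\{v\}},q^\mu\ra}{\mu!}.
\]
Apply Lemma~\ref{lem:part} again, to the monomial $y^\mu$ and to the morphism which sends $y_e$ to $q_e$ and fixes the $x$-variables. The last fraction becomes the sum of $\prod J_e(M_B)$ over the partitions of $C\setminus\{v\}$ into branches $(B,e)$ whose labels form the multiset $\mu$. We declare these branches anchored at $v$, which turns $z_v$ into $\zeta_C$.

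Choosing one term for each block thus produces an admissible cut $c$ with trunk $N$, and the product of the chosen terms is $P^c(M)$. Each such cut arises exactly once. Indeed, its blocks must be its loose branches, its remaining $y$-vertices, and its remaining $x$-vertices, each taken together with the branches anchored at it.
\end{proof}

\section{The coproduct and its structure constants}

\subsection{A formula by admissible cuts}\label{par:main}
\begin{thm}\label{thm:main}
For any closed family, the coproduct $\Delta$ exists on all of $\cH$ and makes it a bialgebra. It is the unique algebra morphism for which the $X_j$ are primitive and
\begin{equation}\label{eq:main}
\Delta J_e(M)=\sum_{c\in\Adm(M)}P^c(M)\otimes J_e\big(R^c(M)\big)
\end{equation}
for every monomial $M$ and every label $e$. The transpose of $\rho$ is the left coaction
\[
\Delta_\cA:\cA\to\cH\otimes\cA,\qquad \Delta_\cA M=\sum_{c\in\Adm(M)}P^c(M)\otimes R^c(M).
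\]
In the basis $(X^m\MM/m!)$, the structure constants of the product and of the coproduct are nonnegative integers.
\end{thm}

Before the proof we work out two cases of Example (b). Take $d=2$, $\mathfrak s=(1,2)$ and $1/2<\alpha<2/3$, and write $\epsilon=\epsilon_1$. The branches of $M=\xi^3x_1^2$ carry either the monomial $\xi$ with label $0$, or one of $\xi^2x_1$ and $M$ with label $0$ or $\epsilon$. Discarding the trunks killed by $J_0$, we get
\begin{align*}
\Delta Z_0(M)={}&1\otimes Z_0(M)+Z_0(M)\otimes1+Z_\epsilon(M)\otimes X_1\\
&+6\,Z_0(\xi)\otimes Z_0(\xi^2x_0x_1)+6\,Z_0(\xi)^2\otimes Z_0(\xi x_0^2)\\
&+6\,Z_0(\xi^2x_1)\otimes Z_0(\xi x_0)+6\,Z_\epsilon(\xi^2x_1)\otimes Z_0(\xi x_1y_\epsilon).
\end{align*}
The first line comes from the empty cut and the two total cuts, and the last term comes from a loose branch. In $N=\xi x_1y_\epsilon$, the $y$-vertex is a branch with label $0$ which can be anchored at $x_1$. Hence
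\[
\Delta Z_0(N)=1\otimes Z_0(N)+Z_0(N)\otimes1+Z_\epsilon(N)\otimes X_1+X_1\otimes Z_0(\xi x_0).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:matrix} and~\ref{prop:cuts} give, for $u\in\cU$ and $Q\in\cA$,
\begin{equation}\label{eq:transpose}
\la M,\rho(u)Q\ra=\sum_{c\in\Adm(M)}P^c(M)(u)\;\la R^c(M),Q\ra .
\end{equation}
Take $Q=\rho(u')y_e$. Since $\rho(u)\rho(u')=\rho(u\star u')$, formula \eqref{eq:J} turns this into
\[
J_e(M)(u\star u')=\sum_{c\in\Adm(M)}P^c(M)(u)\;J_e\big(R^c(M)\big)(u').
\]
The sum is finite, so $\Delta J_e(M)$ exists and is given by \eqref{eq:main}.

The span of the $M\otimes D_e$ contains $L\rhd L$ and $[L,L]$. The quotient by it is the trivial post-Lie algebra on $\partial_1,\dots,\partial_d$. By functoriality we get a Hopf algebra morphism
\begin{equation}\label{eq:proj}
(\cU,\star)\longrightarrow\KK[\partial_1,\dots,\partial_d].
\end{equation}
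The functional $X_j$ is the coefficient of $\partial_j$ in the image, hence it is primitive.

The product $\star$ is a coalgebra morphism. Therefore the elements of $\cH$ which have a coproduct form a subalgebra, on which $\Delta$ is multiplicative. This subalgebra contains the $X_j$ and the $J_e(M)$, which generate $\cH$. Coassociativity and the counit $h\mapsto h(1)$ are inherited from $\star$. By \eqref{eq:transpose}, the map $\Delta_\cA$ is the transpose of $\rho$, hence a coaction.

Finally, by Proposition~\ref{prop:cuts} and \eqref{eq:J}, the prunings of the cuts with trunk $y_{e+m}$ add up to $J_{e+m}(M)$. Subtracting $\Delta X_e(M)=\sum_mX_{e+m}(M)\otimes X^m/m!$ from \eqref{eq:main}, we obtain
\begin{equation}\label{eq:mainZ}
\Delta Z_e(M)=(\id\otimes Z_e)\Delta_\cA M+\sum_{m\in\NN^d}Z_{e+m}(M)\otimes\frac{X^m}{m!}.
\end{equation}
Products and coproducts of the divided powers $X^m/m!$ have nonnegative integer coefficients. The last assertion follows.
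\end{proof}

\begin{rmk}
In Example (a), a cut with a loose branch contributes only if it is total. Summing over the ways of anchoring $r$ given branches applies the $r$-th power of the lowering derivation $\overline\partial$ to the remaining monomial. So \eqref{eq:main} specialises to the main theorem of \cite{ZGM}.
\end{rmk}

\begin{rmk}
Condition (P2) is necessary. If it fails, there are $M$ and $e$ such that $M\in\cP_{e+m}$ for infinitely many $m$. Proposition~\ref{prop:matrix} does not use (P2), and gives
\[
J_e(M)\big((M\otimes D_{e+m})\star\partial^l\big)=\sigma(M)\ind_{m=l}.
\]
The bilinear form $(u,u')\mapsto J_e(M)(u\star u')$ then has infinite rank, so $\Delta J_e(M)$ does not exist.
\end{rmk}

\begin{rmk}
The multi-indices of \cite{BD} treat the shifted variables $x^a_{\nu,k}=\partial^kx^a_\nu$, $k\in\NN^d$, as independent. In our normalisation,
\[
\partial_jx^a_{\nu,k}=x^a_{\nu,k+\epsilon_j},\qquad D_ex^a_{\nu,k}=\sum_l\binom kl\,x^a_{\nu+[e-l],\,k-l},
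\]
where $e-l$ must be a label. Adjoin the $y_e$ as before. The only input of the proof which changes is the value of $\Gamma$ on the $x$-variables. By definition of $\Gamma$, it is now
\[
\Gamma x^a_{\nu,k}=\sum_{m,\,r}\frac{X^m}{m!\,r!}\sum_{(e_i,l_i)_{i\le r}}\frac{k!\;f_{e_1}\cdots f_{e_r}}{(k-\sum l_i)!\,\prod l_i!}\;x^a_{\nu+\sum[e_i-l_i],\ k-\sum l_i+m}.
\]
Lemma~\ref{lem:part} then gives \eqref{eq:main} with the following rule at a remaining vertex $x^a_{\nu,k}$. Choose $m\le k$, and choose $l_B\in\NN^d$ for each branch $(B,e_B)$ anchored there, with $\sum[e_B-l_B]\le\nu$. Put $k'=k-m+\sum l_B$. The vertex becomes $x^a_{\nu-\sum[e_B-l_B],\,k'}$. Together with its branches, it contributes
\[
\frac{k'!}{(k-m)!\,\prod l_B!}\;\frac{X^m}{m!}\prod_BZ_{e_B}(M_B)
\]
to the pruning. We do not pursue this variant further.
\end{rmk}

\subsection{A closed formula for the structure constants}
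Fix monomials $M$, $N$ and $\MM=Z_{e_1}(M_1)\cdots Z_{e_r}(M_r)$. Let $\kappa\in\KK[X_1,\dots,X_d]$ be the coefficient of $\MM\otimes N$ in $\Delta_\cA M$. By \eqref{eq:mainZ}, it is also the coefficient of $\MM\otimes Z_e(N)$ in $\Delta Z_e(M)$ whenever $N\in\cP_e$. It vanishes unless $M=M_1\cdots M_r\overline M$ for some monomial $\overline M$, which we now assume.

Let $\prod_vx^{a_v}_{\lambda_v}$ and $\prod_wx^{b_w}_{\mu_w}$ be the $x$-parts of $\overline M$ and $N$ respectively. Define a first matrix by
\[
(\mathsf W_x)_{vw}=\begin{cases}1/(\lambda_v-\mu_w)!&\text{if }a_v=b_w\text{ and }\mu_w\le\lambda_v,\\0&\text{otherwise.}\end{cases}
\]
By convention the permanent of a nonsquare matrix is $0$, and that of the empty matrix is $1$.

If $\per\mathsf W_x\ne0$, then $\theta=\sum_v\lambda_v-\sum_w\mu_w$ is a multiset, and we define a second matrix $\mathsf W_y$. It has one column for each element of $\theta$, counted with multiplicity, and one for each $y$-vertex of $N$. Every column thus carries a label. There is one row for each $i\in\{1,\dots,r\}$ and one for each $y$-vertex of $\overline M$. The entries are as follows:
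\[
\begin{array}{l|cc}
&\text{element $e$ of }\theta&\text{vertex $y_e$ of }N\\ \hline
\text{index }i&\ind_{e_i=e}&\ind_{e_i=e}\\
\text{vertex $y_{e'}$ of }\overline M&\ind_{e'\ne e}\,X_e(y_{e'})&X_e(y_{e'})
\end{array}
\]

\begin{thm}\label{thm:per}
If $\per\mathsf W_x=0$, then $\kappa=0$. Otherwise
\begin{equation}\label{eq:per}
\kappa=\frac{\sigma(M)}{\sigma(\MM)\,\sigma(\overline M)\,\sigma(N)}\;\per\mathsf W_x\;\per\mathsf W_y ,
\end{equation}
and this is a scalar multiple of a single monomial $X^m$. In particular, $\kappa\ne0$ if and only if the bipartite graphs of nonzero entries of $\mathsf W_x$ and $\mathsf W_y$ both have a perfect matching.
\end{thm}
\begin{proof}
Proposition~\ref{prop:cuts} and \eqref{eq:coef} give
\[
\kappa=\frac{\sigma(M)}{\sigma(\MM)\sigma(\overline M)\sigma(N)}\Big\la\overline M,\ \sum_m\frac{X^m}{m!}\partial^mD_{e_1}\cdots D_{e_r}N\Big\ra .
\]
Introduce indeterminates $t_1,\dots,t_r$ and put $g_e=\sum_{i:\,e_i=e}t_i$. The pairing above is the coefficient of $t_1\cdots t_r$ in $\la\overline M,\Gamma_gN\ra$.

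By \eqref{eq:leibniz}, the pairing of a monomial with a product of linear forms is the permanent of the matrix of their coefficients. We use this first in the $x$-variables. By \eqref{eq:subst}, each $\Gamma_gx^{b_w}_{\mu_w}$ is linear in them, and its coefficient of $x^{a_v}_{\lambda_v}$ is $(\mathsf W_x)_{vw}(p+g)^{\lambda_v-\mu_w}$. Pairing $\Gamma_gN$ with the $x$-part of $\overline M$ therefore leaves zero if $\per\mathsf W_x=0$. Otherwise it leaves
\[
\per\mathsf W_x\cdot(p+g)^\theta\prod_{\text{vertices $y_e$ of }N}(y_e+p_e+g_e).
\]
Apart from the first factor, this is a product of linear forms in the $t_i$ and the $y$-variables. Their coefficients form the columns of $\mathsf W_y$, which proves \eqref{eq:per}.

In each nonzero term of $\per\mathsf W_y$, the exponent of $X$ is the sum of the $\NN^d$-components of the row labels, minus the same sum for the column labels. So it does not depend on the term. The last assertion holds because all entries have nonnegative coefficients.
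\end{proof}

\subsection{Hardness of the structure constants}
In this paragraph a monomial is given as a list of variables, and all integers are written in unary. By Theorem~\ref{thm:per}, two bipartite matching problems decide in polynomial time whether a given term occurs in $\Delta Z_e(M)$. Finding its coefficient is much harder.

\begin{thm}\label{thm:hard}
Consider Example {\rm(a)} with a single decoration and put $z=x_0$, or consider Example {\rm(b)} and put $z=\xi$. Given $M,N\in\cP_0$ and $r\in\NN$, computing the coefficient of $Z_0(z)^r\otimes Z_0(N)$ in $\Delta Z_0(M)$ is $\#\mathrm P$-complete under polynomial-time Turing reductions.
\end{thm}
\begin{proof}
The coefficient counts the admissible cuts with trunk $N$ whose branches are $r$ single vertices $z$ with label $0$. The problem is therefore in $\#\mathrm P$.

\emph{Step 1: permanents of binomial coefficients.} Let $\lambda_v$ and $\mu_w$ be two families of $n$ positive integers. We show that one structure constant determines
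\[
\Pi=\per\Big(\tbinom{\lambda_v}{\mu_w}\Big)_{v,w}.
\]
Put $r=\sum\lambda_v-\sum\mu_w$. If $r<0$ then $\Pi=0$. Otherwise, let $k=1+\sum(\mu_w-1)$ in case (a), and $k=1+\sum\mu_w$ in case (b). The monomials
\[
M=z^{k+r}\prod_vx_{\lambda_v},\qquad N=z^k\prod_wx_{\mu_w}
\]
belong to $\cP_0$. Apply Theorem~\ref{thm:per} with $\MM=Z_0(z)^r$. The matrix $\mathsf W_y$ is the $r\times r$ matrix of ones. The $k$ rows of $\mathsf W_x$ attached to $z$ have entry $1$ in the $k$ columns attached to $z$, and entry $0$ elsewhere. Hence
\[
\per\mathsf W_x\,\per\mathsf W_y=k!\,r!\,\frac{\prod\mu_w!}{\prod\lambda_v!}\;\Pi .
\]
So $\Pi$ is recovered from $\kappa$ in time polynomial in $\sum\lambda_v$.

\emph{Step 2: domino tilings.} For a finite set $\Omega\subset\mathbb Z^3$, let $\tau(\Omega)$ be the number of perfect matchings of the induced subgraph of the cubic lattice. This is the number of domino tilings of the corresponding region. Computing it is $\#\mathrm P$-complete, by a result of Valiant strengthened by Pak and Yang \cite{PY}.

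The function $\tau$ is multiplicative over connected components. We may thus assume that $\Omega$ is connected and contains $0$. We may also assume that it has $n$ points $v$ with odd coordinate sum and $n$ points $w$ with even coordinate sum. All of them have $\ell^1$-norm less than $2n$. For $\eta\in\{\pm1\}^3$, put
\[
\lambda_v^\eta=n+\frac{\eta\cdot v+1}2,\qquad \mu_w^\eta=n+\frac{\eta\cdot w}2 .
\]
These are integers between $1$ and $2n$. We have $\lambda_v^\eta\ge\mu_w^\eta$ for all $\eta$ if and only if $\|v-w\|_1\le1$, that is, if and only if $v$ and $w$ are adjacent. In that case each difference $\lambda_v^\eta-\mu_w^\eta$ is $0$ or $1$. Consequently
\[
\prod_\eta\binom{\lambda_v^\eta}{\mu_w^\eta}=\ind_{v\text{ adjacent to }w}\ \prod_\eta\frac{\lambda^\eta_v!}{\mu^\eta_w!}.
\]

Let $p>2n$ be a prime, and fix an order on the eight vectors $\eta$. Let $\lambda_v$ and $\mu_w$ be the positive integers less than $p^8$ whose digits in base $p$ are the $\lambda_v^\eta$ and the $\mu_w^\eta$. By Lucas' theorem, $\binom{\lambda_v}{\mu_w}$ is congruent modulo $p$ to the product above. Hence
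\[
\Pi\cdot\prod_{w,\eta}\mu_w^\eta!\ \equiv\ \tau(\Omega)\prod_{v,\eta}\lambda_v^\eta!\pmod p .
\]
The factorials are invertible modulo $p$, so Step 1 yields $\tau(\Omega)$ modulo $p$. We do this for the first $3n$ primes larger than $2n$, which are $O(n^2)$. Their product exceeds $6^n\ge\tau(\Omega)$, and the Chinese remainder theorem gives $\tau(\Omega)$.
\end{proof}

\subsection{The antipode}
Let $\widetilde X_e(M)$ be obtained from $X_e(M)$ by changing $X$ into $-X$, and put
\[
\widetilde Z_e(M)=-\sum_{m\in\NN^d}\frac{(-X)^m}{m!}\,Z_{e+m}(M).
\]
The sum is finite by (P2). The next notion plays the role of the arbitrary cuts of a rooted tree in \cite{CK}.

\begin{defn}
\emph{Nested cuts} are defined inductively. A nested cut of $(M,e)$ is an admissible cut $c$ of $M$, together with a nested cut of $(M_B,e')$ for each branch $(B,e')$ of $c$. If $c$ is empty, its \emph{value} is $\widetilde X_e(M)+\widetilde Z_e(M)$. Otherwise its value is $\widetilde Z_e(R^c(M))$ times the product of the values attached to the branches.
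\end{defn}

\begin{thm}\label{thm:antipode}
The bialgebra $\cH$ is a Hopf algebra. Only finitely many nested cuts of $(M,e)$ have a nonzero value, and the antipode $S(J_e(M))$ is the sum of these values. No cancellation occurs: a monomial of total degree $k$ in the generators $X_j$ and $Z_{e'}(N)$ always comes with the sign $(-1)^k$.
\end{thm}
\begin{proof}
Let $S:\cH\to\cU^*$ be the transpose of the antipode of $(\cU,\star)$. It is an algebra morphism. We apply the antipode identity to \eqref{eq:main}, and group the terms $X_e(R^c(M))$ as in the derivation of \eqref{eq:mainZ}. This gives
\[
\sum_m\frac{X^m}{m!}\,S\big(J_{e+m}(M)\big)=\ind_{M=y_e}-\sum_{c\in\Adm(M)}S\big(P^c(M)\big)Z_e\big(R^c(M)\big).
\]
Replace $e$ with $e+l$, multiply by $(-X)^l/l!$, and sum over $l$. All sums are finite, and we find
\begin{equation}\label{eq:recS}
S\big(J_e(M)\big)=\widetilde X_e(M)+\sum_{c\in\Adm(M)}\widetilde Z_e\big(R^c(M)\big)\prod_{(B,e')\in c}S\big(J_{e'}(M_B)\big).
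\end{equation}

Consider a branch $(B,e')$ of a cut such that $\widetilde Z_e(R^c(M))\ne0$. Either $B\ne V$, or the cut is total. In the second case $J_{e'}(M)\ne0$, and $y_{e'}\in\cP_{e+m}$ for some $m$, so that $|e'|>|e|$ by (P3). We may therefore argue by induction, first on the number of vertices of $M$, and then on the finite number of labels $e'$ with $J_{e'}(M)\ne0$ and $|e'|>|e|$. With \eqref{eq:recS}, this proves the finiteness and the formula. In particular $S(\cH)\subseteq\cH$, so $S$ is an antipode for $\cH$. Finally, every value is a polynomial with nonnegative coefficients in the $-X_j$ and the $-Z_{e'}(N)$.
\end{proof}
For $d=0$ the algebra $L$ is pre-Lie, and such formulae are known from \cite{MP}.

\section{Extraction-contraction and cointeraction}\label{sec:ec}

\subsection{Covering subforests}
Renormalisation replaces each nonlinearity by a linear combination of monomials. We first specify which monomials are allowed.

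\begin{defn}
Let $\cQ=(\cQ_a)_{a\in A}$ be a family of sets of monomials, each monomial containing an $x$-variable, with $x_0^a\in\cQ_a$. A \emph{substitution} is a family $C=(C_a)$ with $C_a\in\Span\cQ_a$. It defines an algebra endomorphism of $\cA$ by
\[
\Theta_Cx^a_\nu=D^\nu C_a\quad(\nu\in\Lambda_a),\qquad \Theta_Cy_e=y_e .
\]
We call $\cQ$ an \emph{insertion family} if:
\begin{itemize}
\item[(Q1)] $D^\nu N=0$ for $N\in\cQ_a$ and $\nu\notin\Lambda_a$;
\item[(Q2)] only finitely many pairs $(a,N)$ with $N\in\cQ_a$ share a given $x$-part;
\item[(Q3)] every $\Theta_C$ preserves every $\Span\cQ_a$.
\end{itemize}
\end{defn}
Let $\cK$ be the polynomial algebra on symbols $K_a(N)$, $N\in\cQ_a$. We put $K_a(N)=0$ for the other monomials, and extend $K_a$ linearly.

\begin{defn}
A \emph{covering subforest} $s$ of $M$, written $s\subseteq M$, consists of:
\begin{itemize}
\item a set of disjoint nonempty blocks $B\subseteq V$ which cover all the $x$-vertices;
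\item for each block, a variable $x^{a_B}_{\nu_B}$;
\item for each block, an anchoring on $M_B$ of the elements of $\nu_B$ (listed in a fixed order, with multiplicity), whose result $N_B$ belongs to $\cQ_{a_B}$.
\end{itemize}
The \emph{extracted forest} is $F^s(M)=\prod_BK_{a_B}(N_B)$. The \emph{contracted monomial} $M/s$ is obtained from $M$ by replacing each $M_B$ with $x^{a_B}_{\nu_B}$.
\end{defn}
The $x$-part of $N_B$ has finitely many possible values, and $M_B$ and $N_B$ determine $\nu_B$. By (Q2), a monomial thus has finitely many covering subforests. We define
\[
\delta_\cA:\cA\to\cK\otimes\cA,\qquad \delta_\cA M=\sum_{s\subseteq M}F^s(M)\otimes M/s .
\]
Below, $\mathrm m_{13}$ multiplies the first and third tensor factors and puts the product in first position.

\begin{thm}\label{thm:ec}
Let $\cQ$ be an insertion family.
\begin{enumerate}
\item There is a unique bialgebra structure $\delta$ on $\cK$ such that, for every $a\in A$ and every monomial $M$,
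\begin{equation}\label{eq:ec}
\delta K_a(M)=\sum_{s\subseteq M}F^s(M)\otimes K_a(M/s).
\end{equation}
The map $\delta_\cA$ is a coaction of this bialgebra.
\item Let $\cP$ be a closed family. A linear map $\delta_\cH:\cH\to\cK\otimes\cH$ such that
\begin{equation}\label{eq:coint}
(\id\otimes\Delta_\cA)\,\delta_\cA=\mathrm m_{13}\,(\delta_\cH\otimes\delta_\cA)\,\Delta_\cA
\end{equation}
exists if and only if every $\Theta_C$ preserves every $\Span\cP_e$. In that case the formulae
\[
\delta_\cH X_j=1\otimes X_j,\qquad \delta_\cH J_e(M)=\sum_{s\subseteq M}F^s(M)\otimes J_e(M/s)
\]
define an algebra morphism which satisfies \eqref{eq:coint} and makes $\cH$ a comodule-bialgebra over $\cK$.
\end{enumerate}
\end{thm}
The proof is given in Paragraph~\ref{par:proof}. In Example (a) with $A$ finite, the theorem applies to $\cQ_a=\cP_0$. With a single decoration, one recovers the extraction-contraction coproduct and the cointeraction of \cite{L,ZGM,F}, which are the analogues of those of \cite{CEM} for rooted forests.

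\subsection{Extended decorations}
Consider Example (d) with $A$ finite. Let $\cQ_a$ be the set of monomials $N$ of type $i(a)$ which satisfy (Q1) and $|N|\le\alpha_a$. The corresponding substitutions include the addition of counterterms of lower homogeneity. Suppose that some $N\in\cQ_a$ and some label $e$ with $i(e)=i(a)$ satisfy $|N|\le|e|<\alpha_a$. Then a substitution sends $x_0^a\in\cP_e$ to $N\notin\cP_e$, and Theorem~\ref{thm:ec} rules out any cointeraction.

As for trees \cite{BHZ}, the remedy is to record the loss of homogeneity. Put $\widehat A=A\times\mathbb R_{\le0}$, with
\[
\Lambda_{(a,o)}=\Lambda_a,\qquad i(a,o)=i(a),\qquad\alpha_{(a,o)}=\alpha_a+o .
\]
Let $\widehat\cH$ be the Hopf algebra of Example (d) for $\widehat A$. Let $\widehat\cQ_{(a,o)}$ be the set of monomials $N$ in the new variables which have type $i(a)$ and satisfy (Q1) and $|N|=\alpha_a+o$.

\begin{cor}\label{cor:ext}
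Both $\cQ$ and $\widehat\cQ$ are insertion families. The Hopf algebra $\widehat\cH$ is a comodule-bialgebra over the bialgebra $\widehat\cK$ of $\widehat\cQ$. Forgetting the second component of the decorations defines a surjective bialgebra morphism $\widehat\cK\to\cK$.
\end{cor}
\begin{proof}
The $x$-part and the type of $N$ determine the number of its $y$-variables, and the inequality $|N|\le\alpha_a$ bounds their labels. For $\widehat\cQ$, the number $o$ is determined by $N$ and $a$. This proves (Q2).

Substitutions preserve the weight, and they preserve the property of containing an $x$-variable. They do not increase the homogeneity in the case of $\cQ$, and they preserve it in the case of $\widehat\cQ$. For (Q3), it remains to check that the monomials of $\Theta_CN$ inherit (Q1) from $N$. Let $C'$ be obtained from $C$ by replacing each nonzero coefficient with $1$. Every monomial of $\Theta_CN$ occurs in $\Theta_{C'}N$, whose coefficients are nonnegative integers. By (Q1), $\Theta_{C'}$ commutes with the $D_e$, so $D^\nu N=0$ implies $D^\nu\Theta_{C'}N=0$. Since $D^\nu$ has nonnegative coefficients, it then kills each of these monomials.

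The substitutions of $\widehat\cQ$ preserve type and homogeneity. Hence Theorem~\ref{thm:ec}(2) applies to $\widehat\cH$.

Let $\varphi$ denote the forgetful map on monomials, and put $\varphi K_{(a,o)}(M)=K_a(\varphi M)$ for $M\in\widehat\cQ_{(a,o)}$. This algebra morphism is surjective and respects the counits. Fix such a monomial $M$, and let $s$ be a covering subforest of $\varphi M$. Performing the same anchorings in $M$ gives monomials $\widehat N_B$ with $|\widehat N_B|\le|N_B|\le\alpha_{a_B}$. So $s$ lifts to a unique $\widehat s\subseteq M$, the decoration $a_B$ being lifted to $(a_B,|\widehat N_B|-\alpha_{a_B})$. Every $\widehat s$ with $\varphi F^{\widehat s}(M)\ne0$ arises in this way. Moreover $|M/\widehat s|=|M|$, so that $\varphi M/s\in\cQ_a$ implies $M/\widehat s\in\widehat\cQ_{(a,o)}$. Thus $\varphi\otimes\varphi$ maps formula \eqref{eq:ec} for $M$ to formula \eqref{eq:ec} for $\varphi M$, term by term.
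\end{proof}

\subsection{Proof of Theorem~\ref{thm:ec}}\label{par:proof}
A substitution $C$ defines a character $\chi_C$ of $\cK$, with $\chi_C(K_a(N))=\la N,C_a\ra$ for all monomials $N$. These characters take arbitrary values on any finite set of generators, and $\KK$ is infinite. An identity between tensors may therefore be checked after applying such characters to the factors in $\cK$.

The transpose of $D_e$ is
\[
\overline D_e=y_e+\sum_{a,\ \nu+[e]\in\Lambda_a}x^a_\nu\,\frac{\partial}{\partial x^a_{\nu+[e]}} .
\]
Hence $\overline D_{e_1}\cdots\overline D_{e_r}N$ is the sum of the results of all anchorings of $(e_1,\dots,e_r)$ on $N$. Now
\[
\la M_B,\Theta_Cx^a_\nu\ra=\chi_C\big(K_a(\overline D{}^\nu M_B)\big),\qquad \la M_B,\Theta_Cy_e\ra=\ind_{M_B=y_e}.
\]
Every monomial of $D^\nu C_a$ contains an $x$-variable, so Lemma~\ref{lem:part} applies to $\Theta_C$. It shows that $\Theta_C$ has a transpose, namely
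\begin{equation}\label{eq:thetat}
\Theta_C^t=(\chi_C\otimes\id)\,\delta_\cA .
\end{equation}

By (Q1), $\Theta_C$ commutes with the $D_e$. It fixes the $y_e$, so it also commutes with the $\partial_j$. Consequently $\Theta_C\Theta_{C'}=\Theta_{C''}$, where $C''_a=\Theta_CC'_a$ is a substitution by (Q3). Substitutions thus form a monoid, with unit $(x_0^a)_{a\in A}$. By \eqref{eq:thetat}, for every monomial $M$,
\[
\chi_{C''}\big(K_a(M)\big)=\la\Theta_C^tM,C'_a\ra=\sum_{s\subseteq M}\chi_C\big(F^s(M)\big)\,\chi_{C'}\big(K_a(M/s)\big).
\]
In particular, the right-hand side of \eqref{eq:ec} vanishes when $M\notin\cQ_a$. So \eqref{eq:ec} defines an algebra morphism $\delta$, and $(\chi_C\otimes\chi_{C'})\delta=\chi_{C''}$. The monoid axioms give coassociativity and the counit. The identity $\Theta^t_{C'}\Theta^t_C=\Theta^t_{C''}$ shows that $\delta_\cA$ is a coaction. This proves (1).

Suppose that every $\Theta_C$ preserves every $\Span\cP_e$. Then $\Theta_C\otimes\id$ is a post-Lie endomorphism of $L$. It induces a Hopf algebra endomorphism $\Psi_C$ of $(\cU,\star)$, and $\Psi_C\Psi_{C'}=\Psi_{C''}$. From \eqref{eq:rho} we get
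\begin{equation}\label{eq:equiv}
\rho(\Psi_Cu)\,\Theta_C=\Theta_C\,\rho(u).
\end{equation}
Applying this to $y_e$ and using \eqref{eq:J}, we find $J_e(M)\circ\Psi_C=J_e(\Theta_C^tM)$. Also $X_j\circ\Psi_C=X_j$, because the morphism \eqref{eq:proj} is invariant under $\Psi_C$. Hence $\Psi^t_C$ restricts to a bialgebra endomorphism of $\cH$.

On the generators $X_j$ and $J_e(M)$, the formulae of the statement satisfy $(\chi_C\otimes\id)\delta_\cH=\Psi_C^t$ for every $C$. They therefore respect all relations between these generators, and extend to an algebra morphism with the same property. The comodule-bialgebra axioms now express that the $\Psi_C^t$ are bialgebra endomorphisms which form a right action of the monoid. Identity \eqref{eq:coint} is the transpose of \eqref{eq:equiv}.

Conversely, suppose that a linear map $\delta_\cH$ satisfies \eqref{eq:coint}. Apply $\chi_C$ to the first factor, and pair the last factor with $y_e$. Since $\Theta_Cy_e=y_e$, we obtain
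\[
J_e(\Theta_C^tM)=(\chi_C\otimes\id)\,\delta_\cH J_e(M).
\]
Let $N\in\cP_e$ and $M\notin\cP_e$. If $M$ contains an $x$-variable, then $J_e(M)=0$, and the coefficient of $Z_e(N)$ on the left gives $\la M,\Theta_CN\ra=0$. If $M$ contains none, then $\Theta_C^tM=M$, and again $\la M,\Theta_CN\ra=0$. Therefore $\Theta_CN\in\Span\cP_e$, which completes the proof. \qed

\begin{thebibliography}{BCCH}

\bibitem[BCCH]{BCCH} Y.~Bruned, A.~Chandra, I.~Chevyrev, M.~Hairer, \emph{Renormalising SPDEs in regularity structures}, J. Eur. Math. Soc. \textbf{23} (2021). arXiv:1711.10239.

\bibitem[BD]{BD} Y.~Bruned, V.~Dotsenko, \emph{Novikov algebras and multi-indices in regularity structures}, arXiv:2311.09091.

\bibitem[BHZ]{BHZ} Y.~Bruned, M.~Hairer, L.~Zambotti, \emph{Algebraic renormalisation of regularity structures}, Invent. Math. \textbf{215} (2019). arXiv:1610.08468.

\bibitem[BH]{BH} Y.~Bruned, Y.~Hou, \emph{Multi-indices coproducts from ODEs to singular SPDEs}, arXiv:2405.11314.

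\bibitem[BK]{BK} Y.~Bruned, F.~Katsetsiadis, \emph{Post-Lie algebras in regularity structures}, arXiv:2208.00514.

\bibitem[BL]{BL} Y.~Bruned, P.~Linares, \emph{A top-down approach to algebraic renormalization in regularity structures based on multi-indices}, arXiv:2307.03036.

\bibitem[CEM]{CEM} D.~Calaque, K.~Ebrahimi-Fard, D.~Manchon, \emph{Two interacting Hopf algebras of trees: a Hopf-algebraic approach to composition and substitution of B-series}, Adv. Appl. Math. \textbf{47} (2011).

\bibitem[CK]{CK} A.~Connes, D.~Kreimer, \emph{Hopf algebras, renormalization and noncommutative geometry}, Comm. Math. Phys. \textbf{199} (1998).

\bibitem[ELM]{ELM} K.~Ebrahimi-Fard, A.~Lundervold, H.~Munthe-Kaas, \emph{On the Lie enveloping algebra of a post-Lie algebra}, J. Lie Theory \textbf{25} (2015). arXiv:1410.6350.

\bibitem[F]{F} L.~Foissy, \emph{Operads and bialgebras of multi-indices, and Novikov algebras}, arXiv:2510.18432.

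\bibitem[JZ]{JZ} J.-D.~Jacques, L.~Zambotti, \emph{Post-Lie algebras of derivations and regularity structures}, arXiv:2306.02484.

\bibitem[L]{L} P.~Linares, \emph{Insertion pre-Lie products and translation of rough paths based on multi-indices}, arXiv:2307.06769.

\bibitem[LOT]{LOT} P.~Linares, F.~Otto, M.~Tempelmayr, \emph{The structure group for quasi-linear equations via universal enveloping algebras}, Comm. Amer. Math. Soc. \textbf{3} (2023). arXiv:2103.04187.

\bibitem[MP]{MP} F.~Menous, F.~Patras, \emph{Right-handed Hopf algebras and the preLie forest formula}, Ann. Inst. Henri Poincar\'e D \textbf{5} (2018).

\bibitem[PY]{PY} I.~Pak, J.~Yang, \emph{The complexity of generalized domino tilings}, Electron. J. Combin. \textbf{20}(4) (2013). arXiv:1305.2154.

\bibitem[YGM]{YGM} Y.~Yu, X.~Gao, D.~Manchon, \emph{The planar Hopf algebra of noncommutative multi-indices}, arXiv:2607.10696.

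\bibitem[ZB]{ZB} Z.~Zhu, A.~Busnot Laurent, \emph{Aromatic and clumped multi-indices: algebraic structure and Hopf embeddings}, arXiv:2603.13105.

\bibitem[ZGM]{ZGM} Z.~Zhu, X.~Gao, D.~Manchon, \emph{Free Novikov algebras and the Hopf algebra of decorated multi-indices}, arXiv preprint, April 2024.

\bibitem[ZLG]{ZLG} Z.~Zhu, J.~Li, X.~Gao, \emph{Fertility fibres and coproduct coefficients in the LOT Hopf algebra}, arXiv:2605.05542.

\end{thebibliography}
\end{document}
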